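\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\AAA}{{\mathbb A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\rot}{{\rm rot}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Short proofs for attractor-repellor maps]
{Short proofs of two theorems on attractor-repellor maps of $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Matsumoto about homeomorphisms
of $S^2$ having an attractor and a repellor whose basins meet: the two
prime end rotation numbers can be prescribed arbitrarily, and a
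Poincar\'e-Birkhoff theorem holds inside each chain transitive class.
The second proof also covers rotation intervals with irrational endpoints.
\end{abstract}

\maketitle

\section{Introduction}

Write $S^2=\AAA\cup\{\infty,-\infty\}$, where $\AAA=(\R/\Z)\times\R$.
Let $\pi:\R^2\to\AAA$ be the universal covering, and put
$T(x,t)=(x+1,t)$ and $\Pi_1(x,t)=x$. Throughout, $h$ is an orientation
preserving homeomorphism of $S^2$ fixing $\infty$ and $-\infty$, and
$\tilde h:\R^2\to\R^2$ is a lift of $h\vert_\AAA$. It commutes with $T$.

The point $-\infty$ is an {\em attractor} if it lies in an open disc $V$
with $h(\Cl(V))\subset V$ and $\bigcap_{n\geq0}h^n(V)=\{-\infty\}$.
Its {\em basin} $W_{-\infty}$, the set of points whose forward orbits
tend to it, is then an invariant open disc. The point $\infty$ is a
{\em repellor}, with basin $W_\infty$, if it is an attractor of $h^{-1}$.

\begin{definition}[\cite{M}]\label{d1}
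The class $\HH$ of {\em nontrivial attractor-repellor maps} consists of
those $h$ for which
\begin{enumerate}
\item $-\infty$ is an attractor and $\infty$ is a repellor,
\item the set $Z=S^2\setminus(W_\infty\cup W_{-\infty})$ is not empty, and
\item $W_\infty$ meets $W_{-\infty}$.
\end{enumerate}
\end{definition}

For $h\in\HH$, the action of $\tilde h$ on the prime ends of the two
basins defines real numbers $\rot(\tilde h,\infty)$ and
$\rot(\tilde h,-\infty)$; see {\bf 2.1}. Ortega and Ruiz del Portal
\cite{OR} proved that $Z$ contains a periodic point when one of them is
rational. Hern\'andez-Corbato, Ortega and Ruiz del Portal \cite{HOR}
gave examples where one of them is irrational, and showed that a Denjoy
homeomorphism is then always induced on the circle of prime ends.
Matsumoto discovered that the two numbers are independent of each other.

\begin{theorem}[{\cite[Theorem 1.2]{M}}]\label{main}
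For every $(\alpha,\beta)\in\R^2$ there are $h\in\HH$ and a lift
$\tilde h$ with $\rot(\tilde h,\infty)=\alpha$ and
$\rot(\tilde h,-\infty)=\beta$.
\end{theorem}

Section 2 proves this with a composite of three elementary
homeomorphisms. As in \cite{M}, we place minimal sets of circle maps at
two heights and reach them by vertical rays. In \cite{M}, orbits drift
past these heights because certain series diverge. This calls for a
special Denjoy map and a carefully chosen speed function, after which
bijectivity is checked and the basin is described. In our map one orbit
jumps over both heights in a single step, and none of this is needed.

\medskip
The second theorem concerns chain transitive classes, which are recalled
in {\bf 3.1}. Define $\varphi:\AAA\to\R$ by
$\varphi\circ\pi=\Pi_1\circ\tilde h-\Pi_1$. For an invariant probability
measure $\mu$ with compact support in $\AAA$, put
$\rot(\tilde h,\mu)=\int\varphi\,d\mu$. For a periodic point $x\in\AAA$,
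let $\rot(\tilde h,x)$ be the mean of $\varphi$ over its orbit.

\begin{theorem}[{\cite[Theorem 1.3]{M}}]\label{main2}
Let $h\in\HH$, and let $C_0$ be a chain transitive class containing
periodic points $x_1,x_2\in\AAA$. Every rational number in
$[\rot(\tilde h,x_1),\rot(\tilde h,x_2)]$ equals $\rot(\tilde h,x)$ for
some periodic point $x\in C_0$.
\end{theorem}

The point of this statement is that $x$ lies in $C_0$. Under similar
hypotheses Franks \cite{F2} finds a periodic point somewhere in the
annulus, and Koropecki \cite{K} finds one in a given invariant annular
continuum containing the chain transitive set.

Our proof, in Section 3, keeps the plan of \cite{M}: cut along levels
of a Lyapunov function, count indices, and concatenate chains by the
method of \cite{F2}. What is new is that the boundary circles of the
resulting surface are treated one at a time, using only that each is
disjoint from its iterates. This removes the analysis of cycles of discs
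and the modification of $h$ near the ends, and replaces Nielsen theory
by a sum of winding numbers. We also dispense with the smooth Lyapunov
function, the induction on numerators and the closing perturbation.

For a class $C_0\subset\AAA$, the values $\rot(\tilde h,\mu)$, with $\mu$
supported on $C_0$, fill a compact interval $\rot(\tilde h,C_0)$.
One further paragraph gives the following, in which $h$ need not belong
to $\HH$.

\begin{theorem}\label{main3}
Let $C_0\subset\AAA$ be a chain transitive class of $h$ such that
$\rot(\tilde h,C_0)$ is not a single point. If $p\in\Z$, $q\geq1$ and
$p/q\in\rot(\tilde h,C_0)$, then $T^{-p}\circ\tilde h^q$ has a fixed
point in $\pi^{-1}(C_0)$.
\end{theorem}

For $h\in\HH$ and an interval with rational endpoints this is
\cite[Corollary 1.4]{M}, proved there with Atkinson's theorem. The case
of irrational endpoints was left open in that paper.

No result of \cite{M} is used below. Its Theorems 1.5 and 1.6, which
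deal with separate questions, are not treated here.

\section{Prescribing the prime end rotation numbers}

\noindent
{\bf 2.1.} Let $W\subset S^2$ be an open disc whose complement has more
than one point. Its prime end compactification $W^*$ is a closed disc
with interior $W$, and a homeomorphism of $S^2$ preserving $W$ induces
a homeomorphism of $W^*$. We need one more classical fact
(\cite[Chapter 2]{P}).

\begin{itemize}
\item[(L)] A half-open arc in $W$ which converges in $S^2$ to a point
outside $W$ converges in $W^*$ to a prime end. Arcs with different
limits in $S^2$ converge to different prime ends.
\end{itemize}

Let $h\in\HH$. The universal cover $P$ of $W_\infty^*\setminus\{\infty\}$
is a closed half plane with interior
$\pi^{-1}(W_\infty\setminus\{\infty\})$. Both $T$ and $\tilde h$ extend
to $P$. Identify $\partial P$ with $\R$ so that $T$ acts as
$\xi\mapsto\xi+1$, and let $\tilde h^*$ be the map induced by $\tilde h$
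on this line. By definition
$$\rot(\tilde h,\infty)=\lim_{n\to\infty}n^{-1}(\tilde h^*)^n(\xi)
\qquad(\xi\in\R).$$
The number $\rot(\tilde h,-\infty)$ is obtained from $W_{-\infty}$ in the
same way.

\medskip
\noindent
{\bf 2.2.} Let $\alpha$ and $\beta$ be given. Choose a lift $f_+:\R\to\R$
of a circle homeomorphism, with rotation number $\alpha$, and a nonempty
closed nowhere dense set $M_+\subset\R$ with $f_+(M_+)=M_+=M_++1$.
If $\alpha=p/q$, take $f_+(x)=x+p/q$ and $M_+=q^{-1}\Z$. If $\alpha$ is
irrational, lift any Denjoy homeomorphism with that rotation number,
together with its Cantor minimal set. Choose $f_-$ and $M_-$ for $\beta$
in the same way.

Put $f_t=f_+$ for $t\geq1$, $f_t=f_-$ for $t\leq-1$, and
$f_t=\frac{1+t}2f_++\frac{1-t}2f_-$ for $\abs t\leq1$. Let
$$s(t)=t-\tfrac12\dist(t,[-1,1]),\qquad
\psi(x)=\lambda\,\dist(x,M_+\cup M_-),$$
where $\lambda>0$ is chosen so that $\max\psi=3$. Define
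\begin{equation}\label{e2.1}
\tilde h(x,t)=\bigl(f_t(x),\ s(t)-\psi(f_t(x))\bigr).
\end{equation}
This is the composite, in the order given, of
$$(x,t)\mapsto(f_t(x),t),\qquad (x,t)\mapsto(x,s(t)),\qquad
(x,t)\mapsto(x,t-\psi(x)).$$
Each is an orientation preserving homeomorphism which commutes with $T$
and preserves the two ends of $\AAA$. So $\tilde h$ induces an
orientation preserving homeomorphism $h$ of $S^2$ fixing $\pm\infty$.

\medskip
\noindent
{\bf 2.3.} We first check the three conditions of Definition \ref{d1}.

(1) Since $\psi\geq0$, for $n\geq1$ the map $h^n$ sends $\{t\leq c\}$
into $\{t\leq s^n(c)\}$, and $h^{-n}$ sends $\{t\geq c\}$ into
$\{t\geq s^{-n}(c)\}$. Now $s^n(c)$ decreases to $-\infty$ if $c<-1$,
and $s^{-n}(c)$ increases to $\infty$ if $c>1$. Hence $-\infty$ is an
attractor, $\infty$ is a repellor, and
$$\{t<-1\}\subset W_{-\infty},\qquad \{t>1\}\subset W_\infty.$$

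(2) Since $\psi$ vanishes on $M_\pm$, we have
\begin{equation}\label{e2.2}
\tilde h(x,t)=(f_\pm(x),s(t))\qquad(x\in M_\pm,\ \pm t\geq1).
\end{equation}
Thus $\pi(M_+\times\{1\})$ and $\pi(M_-\times\{-1\})$ are compact
invariant subsets of $\AAA$, and so they lie in $Z$.

(3) Take $x$ with $\psi(f_+(x))=3$. The point $\pi(x,2)$ is in
$W_\infty$, and its image has height $s(2)-3=-3/2$. So it is also in
$W_{-\infty}$.

\smallskip
It remains to compute the rotation numbers. For $x\in M_+$ let
$r_x=\{x\}\times(1,\infty)$. The ray $\pi(r_x)$ lies in $W_\infty$ and
ends at $\pi(x,1)\in Z$. By (L), $r_x$ ends in $P$ at a point
$e(x)\in\partial P=\R$. We have $e(x+1)=e(x)+1$, and this together with
(L) shows that $e$ is injective. By (\ref{e2.2}), $\tilde h$ maps $r_x$
onto $r_{f_+(x)}$, so
$$\tilde h^*(e(x))=e(f_+(x)).$$

Let $x<y<z$ be points of $M_+$. The half line $r_y\cup\{e(y)\}$ lifts an
arc from $\infty$ to the boundary of $W_\infty^*$. It therefore cuts $P$
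into two components, one containing $(-\infty,e(y))$ and the other
$(e(y),\infty)$. The segment $[x,z]\times\{2\}$ lies in $P$ and crosses
$r_y$ exactly once. So $r_x\cup\{e(x)\}$ and $r_z\cup\{e(z)\}$ lie in
different components, and $e(y)$ is between $e(x)$ and $e(z)$.

Applying this to consecutive integer translates $x,z$ of one point of
$M_+$, we see that $e(y)-y$ is bounded on $M_+$. Hence
$$\rot(\tilde h,\infty)=\lim_{n\to\infty}n^{-1}e(f_+^n(x))
=\lim_{n\to\infty}n^{-1}f_+^n(x)=\alpha.$$
The same argument with the rays $\{x\}\times(-\infty,-1)$, $x\in M_-$,
gives $\rot(\tilde h,-\infty)=\beta$. This proves Theorem \ref{main}.
\qed

\section{Periodic points in a chain transitive class}

\noindent
{\bf 3.1.} A {\em $\delta$-chain} of a map $f$ is a sequence $(z_i)$ with
$d(f(z_i),z_{i+1})<\delta$ for all $i$. A {\em $\delta$-cycle of length}
$n\geq1$ is a $\delta$-chain indexed by $\Z$ with $z_{i+n}=z_i$. The
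{\em chain recurrent set} $C$ of $h$ is the set of points of $S^2$ which
lie on a $\delta$-cycle for every $\delta>0$. Two such points are in the
same {\em chain transitive class} if they lie on a common $\delta$-cycle
for every $\delta>0$. The classes are compact and invariant.

We use two standard theorems. The first is Conley's \cite{C}; a proof
for homeomorphisms is in \cite{F3}. The second is Franks' form of
Brouwer's lemma \cite[Proposition 1.3]{F1}.

\begin{theorem}\label{conley}
There is a continuous function $H:S^2\to\R$ such that $H\circ h<H$ outside
$C$, two points of $C$ have the same value exactly when they are in the
same class, and $H(C)$ is compact and nowhere dense.
\end{theorem}

\begin{theorem}\label{franks}
Let $F$ be an orientation preserving homeomorphism of the plane, and let
$B_i$ $(i\in\Z/m\Z)$ be pairwise disjoint open discs. If $F(B_i)$ misses
$B_i$ and meets $B_{i+1}$ for every $i$, then $F$ has a fixed point.
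\end{theorem}

Call two closed discs {\em nested} if one lies in the interior of the
other. By the Jordan curve theorem, two closed discs in the plane which
meet, but have disjoint boundaries, are nested.

\begin{lemma}\label{trap}
Let $D\subset S^2$ be compact and $n\geq1$. Assume that $h^n$ or $h^{-n}$
maps $D$ into $\Int(D)$. If $\delta$ is small, every $\delta$-cycle with
$z_0\in D$ has $z_{kn}\in D$ for all $k\in\Z$. If a chain transitive class
meets $D$, then every orbit in that class meets $D$.
\end{lemma}

\begin{proof}
As $\delta\to0$, the distance from $z_{i\pm n}$ to $h^{\pm n}(z_i)$ tends
to $0$ uniformly. So $z_{kn}\in D$ for all $k\geq0$ or for all $k\leq0$,
and by periodicity for all $k$. If the class of $y$ meets $D$, then $y$
lies on such a cycle, and is followed within $n-1$ steps by a point of
$D$. Letting $\delta\to0$, we get $h^i(y)\in D$ for some $0\leq i<n$.
\end{proof}

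In particular, for $h\in\HH$ the sets $\{\infty\}$ and $\{-\infty\}$ are
classes, so all other classes lie in $\AAA$.

\medskip
\noindent
{\bf 3.2.} For the rest of the paper, $C_0\subset\AAA$ is a class whose
rotation set is not a single point, and $F=T^{-p}\circ\tilde h^q$ with
$p\in\Z$ and $q\geq1$. We assume that
\begin{equation}\label{e3.1}
\Fix(F)\cap\pi^{-1}(C_0)=\emptyset,
\end{equation}
and work towards a contradiction. The set
$K=\pi(\Fix(F))\cup\{\pm\infty\}$ is compact, is fixed pointwise by $h^q$,
and misses $C_0$. Fix a recurrent point $x_0\in C_0$, for instance a point
of a minimal set. Call a simple closed curve $\gamma$ {\em wandering} if
$h^n(\gamma)\cap\gamma=\emptyset$ for all $n\geq1$.

\begin{lemma}\label{surface}
There is a compact connected surface $X\subset S^2\setminus K$ which
contains $x_0$, separates $\infty$ from $-\infty$, and is bounded by
wandering curves.
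\end{lemma}

\begin{proof}
Take $H$ as in Theorem \ref{conley}, with $H(C_0)=0$. The compact set
$H(K)$ does not contain $0$. So there are $a<0<b$ outside $H(C)$ such that
$[a,b]$ misses $H(K)$. Choose $0<\eta<\min(-a,b)$ so small that
$[a-\eta,b+\eta]$ misses $H(K)$ and, for $c=a,b$,
$$H\circ h<c-\eta\quad\mbox{on}\quad N_c=\{\abs{H-c}\leq\eta\}.$$
This is possible by compactness, since $H\circ h<c$ on $\{H=c\}$. As $H$
never increases along an orbit, $N_c$ is disjoint from its forward images.

Take a smooth function $H'$ with $\abs{H'-H}<\eta/2$, and regular values
$a',b'$ of $H'$ within $\eta/2$ of $a,b$. Then $a'<H'(x_0)<b'$. Let $X$ be
the component of $\{a'\leq H'\leq b'\}$ containing $x_0$. It misses $K$.
Each of its boundary curves lies in $N_a$ or $N_b$, and so is wandering.

Suppose that $X$ does not separate $\infty$ from $-\infty$. Then one of
its boundary curves bounds a closed disc $D\subset\AAA$ with
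$x_0\in\Int(D)$. By recurrence, $h^n(D)$ meets $D$ for some $n\geq1$.
Choose a lift $\tilde D$ of $D$, and $j\in\Z$ such that the image of
$\tilde D$ by $G=T^{-j}\circ\tilde h^n$ meets $\tilde D$. Since
$\partial D$ is wandering, the two discs are nested. That is, for one
sign $\sigma=\pm1$, the map $G^\sigma$ sends $\tilde D$ into its interior.

By Lemma \ref{trap}, every orbit in $C_0$ meets $D$. So for each
$z\in\pi^{-1}(C_0)$ the sequence $G^{\sigma k}(z)$, $k\geq0$, is bounded,
and
$$\frac{\Pi_1(\tilde h^{\sigma kn}(z))-\Pi_1(z)}{\sigma kn}
\longrightarrow\frac jn\qquad(k\to\infty).$$
The left side is a Birkhoff average of $\varphi$. By dominated
convergence, $\rot(\tilde h,\mu)=j/n$ for every invariant probability
measure $\mu$ on $C_0$, contrary to our assumption on $C_0$.
\end{proof}

The set $S^2\setminus\Int(X)$ is a disjoint union of closed discs
$D_+,D_-,D_1,\ldots,D_l$, where $\pm\infty\in D_\pm$. Consider the closed
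annulus
$$Y=X\cup D_1\cup\cdots\cup D_l.$$
The discs $D_+$ and $h(D_+)$ contain $\infty$, lie in the plane
$S^2\setminus\{-\infty\}$, and have disjoint boundaries. So they are
nested, and likewise $D_-$ and $h(D_-)$. Lemma \ref{trap}, with $n=1$,
therefore applies to both sets $S^2\setminus\Int(D_\pm)$. It shows that
for small $\delta$ every $\delta$-cycle through $x_0$ stays in $Y$. Hence:
\begin{itemize}
\item[($*$)] For every $\delta>0$, any two points of $C_0$ lie on a common
$\delta$-cycle in $Y$.
\end{itemize}
From now on we use the flat metrics of $\AAA$ and $\R^2$. This does not
affect ($*$), because $Y\cup h(Y)$ is a compact subset of $\AAA$.

\begin{lemma}\label{index}
The map $F$ has no fixed point in $\pi^{-1}(Y)$.
\end{lemma}

\begin{proof}
The statement is invariant under conjugacy, so by the Schoenflies theorem
we may assume in this proof that $Y=(\R/\Z)\times[-1,1]$. Define
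$v:\AAA\to\R^2$ by $v\circ\pi=F-{\rm Id}$. It has no zero on $X$, so its
winding numbers satisfy
$$\sum_{i=1}^l\deg(v,\partial D_i)=\deg(v,\partial Y).$$
The two circles of $\partial Y$ are horizontal and wandering. So the
vertical component of $v$ does not vanish on them, and the right side is
$0$.

If $v$ has no zero in $D_i$, then $\deg(v,\partial D_i)=0$. If it has one,
a lift $\tilde D_i$ meets $F(\tilde D_i)$, and the two discs are nested.
We claim that then $\deg(v,\partial D_i)=1$. Indeed, if $g$ maps a closed
disc $\Delta$ into its interior, then ${\rm Id}-g$ has winding number $1$
along $\partial\Delta$, as one sees by deforming $g$ to a constant within
$\Int(\Delta)$. If $F(\tilde D_i)$ is the smaller disc, apply this to $g=F$
on $\tilde D_i$, noting that $v$ and $-v$ have the same winding number.
Otherwise apply it to $g=F^{-1}$ on $F(\tilde D_i)$, noting that
$F-{\rm Id}=({\rm Id}-F^{-1})\circ F$ and that $F$ preserves orientation.

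As the sum is $0$, no $D_i$ contains a zero of $v$.
\end{proof}

The next lemma adapts \cite[Lemma 2.1]{F2} to the annulus $Y$, which is
not invariant.

\begin{lemma}\label{nocycle}
For some $\varepsilon>0$, the map $F$ has no $\varepsilon$-cycle in
$\pi^{-1}(Y)$.
\end{lemma}

\begin{proof}
Let $R_\pm=\bigcap_{n\in\Z}h^n(D_\pm)$ and $O=S^2\setminus(R_+\cup R_-)$.
Since consecutive iterates of $D_\pm$ are nested, the invariant set $O$
contains $Y$ and is an increasing union of essential open annuli. So
$\pi^{-1}(O)$ is connected and simply connected, and hence homeomorphic to
the plane. A fixed point of $h^q$ in $D_\pm$ lies in every $h^{kq}(D_\pm)$,
and so in $R_\pm$. With Lemma \ref{index}, this shows that $F$ has no fixed
point in $\pi^{-1}(O)$.

Since $Y$ is compact, there is $\varepsilon>0$ such that every open
$\varepsilon$-ball centred in $\pi^{-1}(Y)$ lies in $\pi^{-1}(O)$ and is
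disjoint from its image by $F$. Suppose that $F$ has an
$\varepsilon$-cycle in $\pi^{-1}(Y)$, and take one, $(w_i)_{i\in\Z/m\Z}$,
of least length. Then $m\geq2$. Let $I_i$ be the segment from $F(w_{i-1})$
to $w_i$.

If $I_i$ meets $I_j$ with $i\neq j$, the triangle inequality gives
$$\abs{F(w_{i-1})-w_j}+\abs{F(w_{j-1})-w_i}<2\varepsilon.$$
One term, say the first, is less than $\varepsilon$. Then
$w_j,w_{j+1},\ldots,w_{i-1}$ is a shorter $\varepsilon$-cycle, which is
impossible. So the segments are pairwise disjoint. Thicken them to pairwise
disjoint open discs $B_i$, each inside the $\varepsilon$-ball about $w_i$.
Then $F(B_i)$ misses $B_i$, and meets $B_{i+1}$ at $F(w_i)$. By Theorem
\ref{franks}, $F$ has a fixed point in $\pi^{-1}(O)$, a contradiction.
\end{proof}

\noindent
{\bf 3.3.} Choose $0<\delta<1/(2q)$ so small that every $\delta$-chain
$(\tilde z_i)$ of $\tilde h$ in $\pi^{-1}(Y)$ satisfies
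$\abs{\tilde h^q(\tilde z_i)-\tilde z_{i+q}}<\varepsilon$. This is possible
because the iterates of $\tilde h$ are uniformly continuous on the preimage
of any compact subset of $\AAA$.

By a {\em loop} we mean a $\delta$-cycle of $h$ in $Y$ passing through a
point of $C_0$. A loop of length $n$ lifts to a $\delta$-chain
$(\tilde z_i)$ of $\tilde h$, unique up to powers of $T$, and there is
$j\in\Z$ with $\tilde z_{i+n}=T^j(\tilde z_i)$ for all $i$. The
{\em weight} of the loop is the integer $qj-pn$. Weights add when loops
are concatenated at a common point.

\begin{lemma}\label{sign}
Either all loops have positive weight, or all have negative weight.
\end{lemma}

\begin{proof}
Suppose a loop has weight $0$. Running through it $q$ times, we may assume
$n=qm$, so that $j=pm$. Then the points $T^{-kp}(\tilde z_{kq})$ form an
$\varepsilon$-cycle of $F$ in $\pi^{-1}(Y)$, contrary to Lemma
\ref{nocycle}. So no loop has weight $0$.

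Now suppose that two loops have weights of opposite signs. By ($*$) some
loop $\gamma$ shares a point with each of them. Let $u$ be its weight.
One of the two loops, say $\gamma'$, has a weight $u'$ of sign opposite to
that of $u$. Running $\abs{u'}$ times through $\gamma$ and $\abs u$ times
through $\gamma'$ gives a loop of weight $0$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\alpha_\nu=\rot(\tilde h,x_\nu)$. It suffices to treat a rational
number $p/q$ with $\alpha_1<p/q<\alpha_2$. Then $C_0\subset\AAA$, and its
rotation set is not a single point. Assume (\ref{e3.1}). The orbit of
$x_\nu$, of period $n_\nu$, is a loop of weight $n_\nu(q\alpha_\nu-p)$.
These two weights have opposite signs, contrary to Lemma \ref{sign}. So
$F$ has a fixed point in $\pi^{-1}(C_0)$. Its projection is a periodic
point in $C_0$ with rotation number $p/q$.
\end{proof}

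\noindent
{\bf 3.4.} For Theorem \ref{main3} we replace the two periodic orbits by
ergodic measures, using the usual estimate along return times.

\begin{proof}[Proof of Theorem \ref{main3}]
Assume (\ref{e3.1}). By Lemma \ref{sign} we may suppose that every loop has
weight at least $1$, the negative case being symmetric. Since
$p/q\in\rot(\tilde h,C_0)$, the ergodic decomposition gives an ergodic
measure $\mu$ on $C_0$ with $\rot(\tilde h,\mu)\leq p/q$. Take a Borel set
$B\subset C_0$ of diameter less than $\delta$ with $\mu(B)>0$. By
Birkhoff's theorem there is $z\in B$ whose times $0=n_0<n_1<\cdots$ of
visit to $B$ satisfy
$$\frac k{n_k}\to\mu(B),\qquad \frac{S_k}{n_k}\to\rot(\tilde h,\mu),
\qquad\mbox{where }\ S_k=\sum_{i=0}^{n_k-1}\varphi(h^i(z)).$$
The points $h^i(z)$, $n_{k-1}\leq i<n_k$, form a loop whose integer $j$
differs from $S_k-S_{k-1}$ by less than $\delta$. Hence
$$q(S_k-S_{k-1})-p(n_k-n_{k-1})\geq1-q\delta\geq\tfrac12.$$
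Summing gives $qS_k-pn_k\geq k/2$. Dividing by $n_k$ and passing to the
limit, we obtain $q\,\rot(\tilde h,\mu)-p\geq\mu(B)/2>0$, a contradiction.
\end{proof}

\end{document}
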